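\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\dz}{\partial_z}
\newcommand{\dzb}{\partial_{\bar z}}

\begin{document}

\title[The immersion theorem for Ricci surfaces]{A short proof of the immersion theorem for Ricci surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Moroianu and S.~Moroianu proved that a connected Riemannian surface whose curvature satisfies
$K\Delta K+g(dK,dK)+4K^3=0$ is locally isometric to a minimal surface in $\R^3$ if $K\le0$, to a
maximal surface in $\R^{2,1}$ if $K\ge 0$, and that one of these inequalities always holds. We give
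a short, self-contained proof. The main difficulty, which is to rule out non-isolated zeros of $K$,
is settled by one application of the maximum principle.
\end{abstract}

\maketitle

\section{Introduction}

The following problem goes back to a paper of Ricci-Curbastro \cite{ricci} from 1895:

\begin{quote}
{\em How can one tell from the metric alone that a surface is locally isometric to a minimal
surface of $\R^3$?}
\end{quote}

His solution applies away from the zeros of the Gaussian curvature $K$. Throughout, metrics are of
class $C^\infty$ and $\Delta=\delta^gd$ is the non-negative Laplacian.

\begin{theorem}[\cite{ricci}]\label{classical}
A metric $g$ with $K<0$ is locally induced by minimal immersions in $\R^3$ exactly when
$\sqrt{-K}\,g$ is flat, that is, when
\begin{equation}\label{R}
K\Delta K+g(dK,dK)+4K^3=0.
\end{equation}
\end{theorem}

Equation \eqref{R} is meaningful for every metric, and its solutions are called {\em Ricci metrics}.
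A.~Moroianu and S.~Moroianu showed that the immersions persist at the zeros of $K$. The purpose of
this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.\ 1.2]{mm}}]\label{main}
If the curvature of a connected Riemannian surface $(M,g)$ satisfies \eqref{R}, then $K\le0$
everywhere or $K\ge0$ everywhere. In the first case, each point has a neighborhood admitting an
isometric minimal immersion in $\R^3$. In the second case, each point has a neighborhood admitting an
isometric maximal immersion in the Lorentz space $\R^{2,1}$.
\end{theorem}

Here {\em maximal} means space-like with zero mean curvature. As in \cite{mm}, the analytic content is
a statement about functions of one complex variable, which we also prove in full.

\begin{theorem}[{\cite[Thm.\ 1.3]{mm}}]\label{hol}
Let $F$ be a smooth real function on a simply connected domain $\Omega\subset\C$, with $\log|F|$
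harmonic on $\{F\neq0\}$. Then $F=|h|^2$ or $F=-|h|^2$ for some function $h$ holomorphic on $\Omega$.
\end{theorem}

The hard part is to exclude accumulation of zeros. In \cite[Thm.\ 4.6]{mm} this is done by studying
the Taylor expansion of $F$ at a non-isolated zero, distinguishing two cases according to the topology
of the complement of such zeros, normalizing $F$ by means of the Riemann mapping theorem and the
Dirichlet problem, and proving the positivity of a ``virtual measure''. The contradiction comes from
dividing $F$ by a high power of the distance to {\em one} zero. We divide instead $F^2$ by the product
of the distances to {\em many} zeros. The quotient is continuous simply because $F$ is Lipschitz, and it
obeys the maximum principle. It follows that $n$ zeros in a small disc force $F^2$ to be $O((2/3)^n)$
on that disc (Lemma \ref{count}). This estimate replaces all the steps listed above.

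Once Theorem \ref{hol} is known, we take $\Re(h\,dz^2)$ as second fundamental form and integrate the
Gauss--Codazzi equations. This treats both signs of $K$, and the points where $K=0$, at the same time.
The spinors of \cite{mm} and the analysis of monodromy in $\mathrm U(2)$ and $\mathrm U(1,1)$ are not
needed.

This second step is classical. For the case without umbilical points see Lawson \cite[Thm.\ 8]{lawson}
and the exposition in \cite{ambrozio}. Eschenburg, Guadalupe and Tribuzy \cite{egt}, \cite{et} allow
umbilical points, but assume that the curvature vanishes there in the way described by Theorem
\ref{hol}. Daniel and Zang \cite{dz} removed that assumption and extended Theorem \ref{main} to space
forms; for this they quote \cite[Lemma 4.5 and Thm.\ 4.6]{mm}. We know of no earlier proof of Theorem
\ref{main} which avoids the argument of \cite[Thm.\ 4.6]{mm}.

The ingredients of Lemma \ref{count} are old as well. Dividing out zeros before applying the maximum
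principle is the usual way to Jensen's inequality for holomorphic functions, and the use of the maximum
principle across an unknown zero set is familiar from Rad\'o's theorem ({\em cf.}\
\cite[Ch.\ 12 and 15]{rudin}). In the language of potential theory, the lemma reflects the fact that
each zero carries a definite amount of the Riesz mass of $\log|F|$. Iliashenko \cite[\S4]{il} recently
used such a mass bound, in dimensions at least three, to show that critical points of certain weakly
conformal maps are isolated. Our contribution is to observe that an elementary form of this principle
suffices for Theorem \ref{main}.

Section \ref{prel} recalls standard facts about surfaces. Theorem \ref{hol} is proved in Section
\ref{logh} and Theorem \ref{main} in Section \ref{imm}. No result of the papers discussed above is used
in the proofs.

\section{Preliminaries}\label{prel}

\subsection{Isothermal coordinates}
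Every point of a Riemannian surface lies in a coordinate disc on which $g=e^{-2f}|dz|^2$ with $f$ smooth
(see \cite{chern}). On such a disc the Laplacian, the curvature and the complexified Levi-Civita
connection satisfy
\begin{align}
&\Delta=-4e^{2f}\dz\dzb, && K=-\Delta f,\label{lap}\\
&\nabla_{\dzb}\dz=0, && \nabla_{\dzb}(e^{2f}\dzb)=0.\label{lc}
\end{align}
Since $\Delta\log|K|=K^{-1}\Delta K+K^{-2}g(dK,dK)$ wherever $K\ne0$, we get from \eqref{lap}, at these
points,
\begin{equation}\label{key}
\Delta\log|e^{-4f}K|=K^{-2}\bigl(K\Delta K+g(dK,dK)+4K^3\bigr).
\end{equation}

\subsection{Bonnet's theorem}
For $\e=\pm1$ let $\R^3_\e$ denote $\R^3$ with the metric $dx_1^2+dx_2^2+\e\,dx_3^2$, so that
$\R^3_1=\R^3$ and $\R^3_{-1}=\R^{2,1}$. We recall the fundamental theorem of surface theory together
with its usual proof, which covers both signatures.

\begin{lemma}[Bonnet]\label{bonnet}
Let $W$ be a smooth field of symmetric endomorphisms on a simply connected Riemannian surface $(U,g)$,
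such that
\begin{align}\label{gc}
K=\e\det W,&&(\nabla_XW)Y=(\nabla_YW)X\quad\text{for all }X,Y.
\end{align}
Then $U$ has an isometric immersion in $\R^3_\e$ with Weingarten tensor $W$.
\end{lemma}

\begin{proof}
On the orthogonal sum $E=TU\oplus\R\nu$, with $\langle\nu,\nu\rangle=\e$, consider the metric connection
\begin{align*}
D_XY=\nabla_XY+\e g(WX,Y)\nu,&&D_X\nu=-WX.
\end{align*}
If $e_1,e_2$ is an orthonormal tangent frame, the skew-symmetric curvature endomorphism
$R=R^D(e_1,e_2)$ is determined by
\begin{align*}
\langle Re_2,e_1\rangle=K-\e\det W,&&R\nu=(\nabla_{e_2}W)e_1-(\nabla_{e_1}W)e_2.
\end{align*}
So $D$ is flat, and a parallel orthonormal frame identifies $E$ with $U\times\R^3_\e$. The inclusion
$TU\to E$ becomes an $\R^3_\e$-valued $1$-form, which is closed because $D_XY-D_YX=[X,Y]$. Any primitive
of it is an isometric immersion with unit normal $\nu$, and $d\nu=-W$.
\end{proof}

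\section{Zeros of log-harmonic functions}\label{logh}

We write $\D$ for the open unit disc and $\D^*$ for $\D\setminus\{0\}$.

\begin{defi}[\cite{mm}]
A smooth real function $F$ on an open subset of $\C$ is {\em log-harmonic} if $\log|F|$ is harmonic on
$\{F\ne0\}$.
\end{defi}

We begin with isolated zeros. The next statement is \cite[Lemma 4.5]{mm}, and our proof is a variant of
the one given there; it amounts to B\^ocher's theorem in the plane.

\begin{lemma}\label{iso}
If $F$ is log-harmonic on $\D$ and positive on $\D^*$, then $F=|h|^2$ with $h$ holomorphic on $\D$.
\end{lemma}

\begin{proof}
The function $\dz\log F$ is holomorphic on $\D^*$. By Laurent expansion it equals $s/z+\phi'$, with
$s\in\C$ and $\phi$ holomorphic on $\D^*$. Integrating $d\log F=2\Re(s\,dz/z+d\phi)$ around the origin
shows that $s$ is real. After adding a constant to $\phi$ we thus have
\[F=|z|^{2s}|e^\phi|^2\quad\text{on }\D^*.\]
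For an integer $N\ge s$ we get $|z^Ne^\phi|^2\le F$, so $z^Ne^\phi$ has a removable singularity at $0$.
Hence $e^\phi=z^kw$, where $k\in\Z$ and $w$ is holomorphic and nowhere zero on $\D$. Set $m=s+k$. Then
$|z|^{2m}=F/|w|^2$ extends smoothly across $0$. Restricting to the real axis, we see that $m$ is a
non-negative integer, and we take $h=z^mw$.
\end{proof}

The following estimate is the main step.

\begin{lemma}\label{count}
Let $F$ be log-harmonic in a neighborhood of the disc $\{|z|\le4\}$. If $F$ vanishes at $n\ge1$
distinct points of $\D$, then
\[F(z)^2\le\Bigl(\frac23\Bigr)^n\max_{|\zeta|=4}F(\zeta)^2\qquad\text{for all }z\in\D.\]
\end{lemma}

\begin{proof}
Call these points $a_1,\dots,a_n$, and put
\begin{align*}
P(z)=(z-a_1)\cdots(z-a_n),&&G=\frac{F^2}{|P|},&&G(a_j)=0.
\end{align*}
The function $G$ is continuous, since $F(z)^2=O(|z-a_j|^2)$ near $a_j$ while the zeros of $P$ are
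simple. Moreover, $\log G=2\log|F|-\log|P|$ is harmonic on the open set $\{G>0\}$.

The maximum of $G$ over $\{|z|\le4\}$ is attained on the boundary circle. Indeed, if it is positive,
the set of points of $\{|z|<4\}$ where it is attained is closed, is open by the strong maximum principle
for $\log G$, and does not contain $a_1$. This set is therefore empty.

Finally, $|P|\le2^n$ on $\D$ and $|P|\ge3^n$ on the circle $\{|\zeta|=4\}$. So for $z\in\D$,
\[F(z)^2=|P(z)|\,G(z)\le2^n\max_{|\zeta|=4}G(\zeta)\le\frac{2^n}{3^n}\max_{|\zeta|=4}F(\zeta)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol}]
Suppose that the zeros of $F$ accumulate at $p\in\Omega$. After a translation and a dilation, $p=0$ and
$\Omega$ contains $\{|z|\le4\}$. Lemma \ref{count} then applies for every $n$, so $F$ vanishes
identically near $p$. Thus the closed set of accumulation points of zeros is also open. If it is all of
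$\Omega$, we take $h=0$.

Otherwise the zeros are isolated. Their complement is then connected, so up to replacing $F$ by $-F$ we
have $F\ge0$. By Lemma \ref{iso}, near every point $F$ is the squared modulus of a holomorphic function.
On a disc, two holomorphic functions with the same modulus differ by a constant factor of modulus one.
Hence any of these local solutions can be continued along every path in $\Omega$, and the monodromy
theorem gives $h$.
\end{proof}

\begin{remark}
The proof that the zeros are isolated needs very little regularity: it works when $F$ is only locally
H\"older continuous of exponent $\alpha>0$, upon replacing $F^2$ by $|F|^{2/\alpha}$ in Lemma
\ref{count}. Smoothness serves only to make $m$ an integer in Lemma \ref{iso}. There no finite order of
differentiability would be enough, as shown by $F=|z|^{2m}$ with $m\notin\Z$ large.
\end{remark}

\section{Local immersions of Ricci surfaces}\label{imm}

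\begin{proof}[Proof of Theorem \ref{main}]
Let $U$ be a coordinate disc on which $g=e^{-2f}|dz|^2$. By \eqref{R}, \eqref{lap} and \eqref{key}, the
function $e^{-4f}K$ is log-harmonic. Theorem \ref{hol} gives a holomorphic function $h$ on $U$ and a sign
$\e=\pm1$ with
\begin{equation}\label{Kh}
K=-\e\,e^{4f}|h|^2.
\end{equation}

\subsection*{Step 1. The sign of $K$}
By \eqref{Kh}, each point of $M$ has a punctured neighborhood on which $K<0$, or $K>0$, or $K\equiv0$.
These three alternatives define disjoint open sets covering the connected surface $M$, so one of them
holds at all points. Hence $K\le0$ on $M$ or $K\ge0$ on $M$. In \eqref{Kh} we may take $\e=1$ in the
first case and $\e=-1$ in the second.

\subsection*{Step 2. The immersion}
Let $W$ be the real endomorphism field on $U$ defined by
\begin{align*}
W\dz=e^{2f}h\,\dzb,&&W\dzb=e^{2f}\bar h\,\dz.
\end{align*}
It is symmetric, since $g(W\cdot,\cdot)=\Re(h\,dz^2)$. Its trace is zero and its determinant is
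$-e^{4f}|h|^2$, so \eqref{Kh} is the first equation in \eqref{gc}. Using \eqref{lc} we find
\[(\nabla_{\dzb}W)\dz=\nabla_{\dzb}(h\,e^{2f}\dzb)=(\dzb h)\,e^{2f}\dzb=0,\]
and by conjugation $(\nabla_{\dz}W)\dzb=0$. This gives the second equation in \eqref{gc}. By Lemma
\ref{bonnet}, $(U,g)$ immerses isometrically in $\R^3_\e$ with trace-free Weingarten tensor $W$. The
immersion is minimal in $\R^3$ if $\e=1$, and maximal in $\R^{2,1}$ if $\e=-1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambrozio} L.~Ambrozio, {\em The intrinsic metric of constant mean curvature surfaces and
minimal hypersurfaces with free boundary}, arXiv:2401.08905.

\bibitem{chern} S.-S.~Chern, {\em An elementary proof of the existence of isothermal parameters on a
surface}, Proc. Amer. Math. Soc. {\bf 6} (1955), 771--782.

\bibitem{dz} B.~Daniel, Y.~Zang, {\em Generalized Ricci surfaces}, arXiv:2311.11330.

\bibitem{egt} J.-H.~Eschenburg, I.~V.~Guadalupe, R.~Tribuzy, {\em The fundamental equations of minimal
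surfaces in $\C P^2$}, Math. Ann. {\bf 270} (1985), 571--598.

\bibitem{et} J.-H.~Eschenburg, R.~Tribuzy, {\em Constant mean curvature surfaces in $4$-space forms},
Rend. Sem. Mat. Univ. Padova {\bf 79} (1988), 185--202.

\bibitem{il} A.~Iliashenko, {\em Discreteness of critical points and fibres and two-map unique
continuation for conformal $\phi$-curves and weakly-conformal $k$-harmonic maps}, arXiv:2611.36533.

\bibitem{lawson} H.~B.~Lawson, Jr., {\em Complete minimal surfaces in $S^3$}, Ann. of Math. (2)
{\bf 92} (1970), 335--374.

\bibitem{mm} A.~Moroianu, S.~Moroianu, {\em Ricci surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)
{\bf 14} (2015), 1093--1118; arXiv:1206.1620.

\bibitem{ricci} G.~Ricci-Curbastro, {\em Sulla teoria intrinseca delle superficie ed in ispecie di
quelle di $2^\circ$ grado}, Atti R. Ist. Veneto Sci. Lett. Arti (7) {\bf 6} (1895), 445--488.

\bibitem{rudin} W.~Rudin, {\em Real and complex analysis}, third edition, McGraw-Hill, New York, 1987.

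\end{thebibliography}

\end{document}
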